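\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\textsc{The threshold breakdown point\\ in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold breakdown point is the least fraction of a sample whose replacement can displace an estimator by a given distance. \citet{ke2026} found an order statistic formula for it in the case of univariate convex M-estimators of location. We extend their formula to every convex loss on $\RR^d$. The extension is correct to within $d-1$ observations in general, and to within \emph{one} observation, in every dimension, for radial losses such as those of the spatial median and the multivariate Huber estimator. No condition is imposed on the data. Both errors are optimal, and for Huber's loss it is NP-hard to decide between the two remaining values, already in the plane. We also determine the threshold breakdown point of Mallows regression estimators to within one observation, and that of location--scatter M-estimators to within a bounded number. Finally, we obtain limit laws for the multivariate threshold breakdown point and $m$-sensitivity, and a multiplier bootstrap that is valid when the most vulnerable direction is unique.
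\end{abstract}

\section{Introduction}
The finite sample breakdown point of \citet{donoho1983} counts the observations that have to be corrupted before an estimator becomes unbounded. In practice a much smaller displacement may already change a conclusion. For this reason \citet{ke2026} study the threshold breakdown point, which counts the observations needed for a displacement of size $\eta$. Their basic result, Theorem~1 of that paper, computes it for convex M-estimators of a real location parameter. The worst contamination takes the $m$ observations at one end of the sample and sends them to infinity at the other end. A multivariate sample has no such ordering, and they leave multivariate location, regression and scatter for future work. This leads to the question studied here.
\begin{quote}
\emph{Can the threshold breakdown point of a multivariate M-estimator be read off from the data, without a search over all subsets of observations?}
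\end{quote}
For radial losses the answer is yes up to a single observation, and that last observation is computationally intractable. We prove the following.
\begin{enumerate}[(a)]
\item \emph{A formula in every dimension:} we define an integer $m_\eta$ from the order statistics of the projected scores. For every convex loss on $\RR^d$ and every sample, the number of replacements needed lies between $m_\eta$ and $m_\eta+d-1$. The case $d=1$ is the theorem of \citet{ke2026}. For radial losses the number is $m_\eta$ or $m_\eta+1$, whatever the dimension.
\item \emph{Optimality:} neither error term can be lowered. For Huber's loss in a fixed dimension $d\ge2$, two consecutive integers containing the answer can be found efficiently, while finding the answer itself is NP-hard.
\item \emph{Other estimators and inference:} the formula extends to regression and location--scatter estimators. Its error is of order $1/n$ on the scale of fractions, so it also yields the asymptotic distribution of the threshold breakdown point and of the $m$-sensitivity for multivariate location.
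\end{enumerate}

\subsection{Related Literature}
The closest work is \citet{ke2026}, whose univariate argument builds on \citet{huber2009}. In several dimensions the classical breakdown point is known for the spatial median \citep{lopuhaa1991} and has been analyzed for M-quantiles \citep{konen2025}. At finite displacements there are upper bounds on the movement of the spatial median \citep{minsker2015,haghifam2024}, and \citet{tang2016} construct contaminations that relocate a median of medians. We are not aware of earlier upper and lower bounds that match to a constant number of observations on every multivariate sample.

In differential privacy the $m$-sensitivity is a form of local sensitivity \citep{nissim2007}. Its optimal order for Gaussian mean estimation is studied by \citet{iverson2026}. The number of replacements needed to reach a given parameter value is the inverse sensitivity of \citet{asi2020}. For robust regression they characterize the variant in which observations are added, where no subset has to be selected. Subset selection is central to the literature on deleting observations from a regression \citep{broderick2020,moitra2022,freund2023}. In particular, \citet{moitra2022} study a fractional relaxation for least squares. Our formula also comes from a fractional relaxation, and our main task is to bound its distance from the integer problem.

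The bound $d-1$ uses the vertex argument behind the Shapley--Folkman lemma \citep{starr1969}. Random rounding has been combined with that lemma by \citet{kerdreux2017}, and by \citet{dey2026}, who exploit smoothness. Our dimension-free bound rounds with the determinantal sampling designs of \citet{loonis2019}. The extension to nonconvex score ranges uses a topological argument of the kind developed for averaging sets \citep{seymour1984,kane2015}. The limit theory follows the approach of \citet{shapiro1991} to optimal values.

\subsection{Organization of the Paper}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:convex} contains the main theorem, a refinement for radial losses, and the optimality results. Section~\ref{sec:other} treats regression and location--scatter estimators, and Section~\ref{sec:asym} treats random samples. Section~\ref{sec:concl} discusses what remains open. The proofs are in the Appendix.

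\section{The Threshold Breakdown Point}\label{sec:def}
Let $x^{(n)}=(x_1,\dots,x_n)\in\mathcal X^n$, and let $B_{\mathsf H}(x^{(n)},m)$ be the set of samples that differ from it in at most $m$ entries. We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the Euclidean norm. An estimator is specified by scores $\Psi(x,\theta)$, which are nonempty compact convex subsets of $\RR^d$. They are single points except for nondifferentiable losses. We call $\theta$ a \emph{root} for $y^{(n)}$ if $0\in\sum_i\Psi(y_i,\theta)$, and we fix a root $\hat\theta$ for $x^{(n)}$. As in \citet{ke2026}, the least favorable root is used after contamination.

\begin{definition}
For a set $T$ of parameter values, let
\[
\BP_T=\frac1n\min\bigl\{m\in[n]:\text{some }y^{(n)}\in B_{\mathsf H}(x^{(n)},m)\text{ has a root in }T\bigr\},
\]
with $\min\emptyset=\infty$. For $\eta>0$, the \emph{threshold breakdown point} $\BP_\eta=\BP_\eta(\hat\theta,x^{(n)})$ corresponds to $T=\{\theta:\|\theta-\hat\theta\|\ge\eta\}$.
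\end{definition}

\begin{definition}
The \emph{$m$-sensitivity} $\eta_{m/n}$ is the supremum of $\|\theta-\hat\theta\|$ over all roots $\theta$ for all samples in $B_{\mathsf H}(x^{(n)},m)$.
\end{definition}

Other choices of $T$ are useful too. A halfspace gives the one-sided breakdown point of a contrast, and a single point gives the inverse sensitivity.

\section{Convex M-estimators}\label{sec:convex}
Let $\rho:\RR^d\to\RR$ be convex, let $x_i\in\RR^d$, and suppose that
\begin{equation}\label{eq:M}
\hat\theta\in\arg\min_{\theta\in\RR^d}\sum_{i=1}^n\rho(x_i-\theta).
\end{equation}
The scores are the subdifferentials $\Psi(x,\theta)=\partial\rho(x-\theta)$, and the roots are the minimizers. The closure $K$ of the range of $\partial\rho$ is convex, with support function
\[
h(u)=\sup_{b\in K}\ip ub=\lim_{t\to\infty}\rho(tu)/t
\]
\citep[Theorems 13.3 and 23.4]{rock1970}. We allow a replaced observation to have any score in $K$. This is the multivariate form of placing observations at $\pm\infty$. The convention has no effect when the range of $\partial\rho$ is closed, and the two-value statement for radial losses in Theorem~\ref{thm:main} holds without it (Remark~\ref{rem:finite}).

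For $u\in\RR^d$ define the projected scores $s_i(\theta,u)=\max_{a\in\Psi(x_i,\theta)}\ip ua$. If $\psi=\nabla\rho$ exists, these are $\ip{u}{\psi(x_i-\theta)}$. Let $s_{(1)}\le\dots\le s_{(n)}$ be their order statistics, and put
\begin{gather}
H_m(\theta,u)=\sum_{i>m}s_{(i)}(\theta,u)+m\,h(u),\label{eq:H}\\
m_\eta=\min\bigl\{m\in[n]:\text{for some unit vector }v,\ \ H_m(\hat\theta+\eta v,u)\ge0\text{ for all }u\bigr\}.\label{eq:meta}
\end{gather}
Since $\hat\theta$ is a root, $0\in K$, so $m=n$ always qualifies in \eqref{eq:meta}.

We call $K$ \emph{$\kappa$-round} if $K=\{f\le0\}$ for a $C^2$ function $f$ on $\RR^d$ such that $Q\preceq\nabla^2f\preceq\kappa Q$ for some positive definite matrix $Q$. Balls and ellipsoids, with any center, are $1$-round. The loss is \emph{radial} if $\rho(z)$ depends only on $\|z\|$.

\begin{theorem}\label{thm:main}
For every convex loss $\rho$ on $\RR^d$, every sample and every $\eta>0$,
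\[
\frac{m_\eta}{n}\le\BP_\eta(\hat\theta,x^{(n)})\le\frac{m_\eta+\gamma}{n}
\]
holds with $\gamma=d-1$. If $K$ is $\kappa$-round, it also holds with $\gamma=\lceil\kappa\rceil$. In particular, for every radial convex loss in every dimension,
\[
n\,\BP_\eta(\hat\theta,x^{(n)})\in\{m_\eta,\ m_\eta+1\}.
\]
\end{theorem}

When $d=1$ the two bounds coincide. For $v=1$ we have $H_m(\hat\theta+\eta,-1)\ge-\sum_i\psi(x_i-\hat\theta-\eta)\ge0$, so only $u=1$ matters and the condition becomes
\[
\sum_{i>m}\psi(x_{(i)}-\hat\theta-\eta)+m\psi(\infty)\ge0.
\]
Together with its mirror image for $v=-1$, this is Theorem~1 of \citet{ke2026}. In higher dimensions each direction $u$ trims a different set of observations in \eqref{eq:H}. The theorem says that one set, larger by at most $\gamma$, serves all directions at once. The value $\gamma=1$ also applies to spatial quantiles, for which $\rho(z)=\|z\|+\ip cz$ and $K$ is a ball centered at $c$.

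The same argument brackets the sensitivity curve.

\begin{corollary}\label{cor:sens}
Let $\bar\eta_m=\sup\{\|\theta-\hat\theta\|:H_m(\theta,u)\ge0\text{ for all }u\}$, and let $\gamma$ be as in Theorem~\ref{thm:main}. Then $\bar\eta_{m-\gamma}\le\eta_{m/n}\le\bar\eta_m$ for $\gamma<m\le n$.
\end{corollary}

\subsection{Radial Losses}
Suppose that $K$ is the ball of radius $B\in(0,\infty)$ about the origin. The spatial median and Huber's loss, which we normalize to have $\psi(z)=z/\max\{1,\|z\|\}$, both have $B=1$. The sorting in \eqref{eq:H} can then be replaced by a concave maximization. Define
\begin{equation}\label{eq:ell}
\ell(\theta)=\max_{\|u\|\le1/B}\sum_{i=1}^n\min\bigl\{-s_i(\theta,u),\,1-B\|u\|\bigr\},
\qquad
\ell_\eta=\min_{\|v\|=1}\ell(\hat\theta+\eta v).
\end{equation}

\begin{proposition}\label{prop:radial}
We have $m_\eta=\max\{1,\lceil\ell_\eta\rceil\}$. Moreover, $n\BP_\eta\le k$ for every positive integer $k$ such that $k^2\ge\ell_\eta^2+\min\{k,(d+1)/2\}$.
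\end{proposition}

Hence $n\BP_\eta=m_\eta$ exactly, unless $\ell_\eta$ lies within $(d+1)/(4\ell_\eta)$ below an integer. For $d=3$ and $\ell_\eta\approx100$, this window has width about $0.01$. The proposition also leaves room for numerical error.

\begin{corollary}\label{cor:alg}
For Huber's loss and fixed $d$, given the data and $\hat\theta$, an integer $m$ with $n\BP_\eta\in\{m,m+1\}$ can be computed in a number of operations polynomial in $n$ and $\eta$.
\end{corollary}

\subsection{Optimality of the Bounds}
One would like an exact and tractable formula, as on the line. The next result rules this out unless $\mathrm P=\mathrm{NP}$, and shows unconditionally that the error terms $d-1$ and $1$ are attained.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(i)]
\item For every $d\ge2$ there are a convex loss, a sample and a threshold with $n\BP_\eta=m_\eta+d-1$.
\item For Huber's loss and every fixed $d\ge2$, both $n\BP_\eta=m_\eta$ and $n\BP_\eta=m_\eta+1$ occur. Deciding which one holds is NP-hard, even for rational inputs with $\hat\theta=0$ and $\eta<1/2$, and with $m_\eta$ supplied.
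\item For Huber's loss with $d$ part of the input, and any fixed $\delta>0$, it is NP-hard to approximate $n\BP_{1/2}$ with additive error $n^{1-\delta}$.
\end{enumerate}
\end{theorem}

By (ii), the accuracy in Corollary~\ref{cor:alg} is the best possible. By (iii), the restriction to fixed $d$ in that corollary is necessary, although Theorem~\ref{thm:main} itself is dimension-free for this loss.

\section{Threshold Breakdown for Regression and Location--Scatter Estimators}\label{sec:other}
Now let $\psi(x,\theta)\in\RR^d$ be any single-valued score on any sample space, with range $A_\theta=\{\psi(x,\theta):x\in\mathcal X\}$. Replacements are points of $\mathcal X$. Define $H_m$ by \eqref{eq:H}, with $s_i(\theta,u)=\ip u{\psi(x_i,\theta)}$ and with $h$ the support function of $A_\theta$. Let $m_T$ be the least $m\in[n]$ such that $H_m(\theta,\cdot)\ge0$ for some $\theta\in T$.

\begin{theorem}\label{thm:general}
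For every sample and every $T$ we have $m_T\le n\BP_T$. In addition:
\begin{enumerate}[(i)]
\item If $A_\theta$ is closed and convex for all $\theta\in T$, then $n\BP_T\le m_T+d-1$. If these sets are $\kappa$-round, then $n\BP_T\le m_T+\lceil\kappa\rceil$.
\item Suppose that $A_\theta=A$ for all $\theta\in T$, where $A$ is bounded and path-connected and $0$ is in the relative interior of $\conv A$. There is an integer $q$, depending only on $A$, such that $n\BP_T\le m_T+q$ whenever $n\ge q$.
\end{enumerate}
\end{theorem}

\subsection{Regression M-estimators}
Let $x=(z,y)\in\RR^d\times\RR$, where both the covariates and the response may be replaced. Consider the Mallows estimator with score
\[
\psi(x,\theta)=\psi_\delta(y-\ip z\theta)\,\frac{z}{\max\{1,\|z\|/c\}},
\]
where $c>0$ and $\psi_\delta$ is Huber's univariate score with cutoff $\delta$. For every $\theta$, the range is the closed ball of radius $c\delta$. Thus $n\BP_T\in\{m_T,m_T+1\}$. Taking $T=\{\theta:\theta_1\le0\}$, for instance, gives the number of replacements that overturn a positive coefficient, to within one and for any number of covariates.

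\subsection{Location--Scatter M-estimators}
Huber's Proposal~2 \citep{huber2009} and the location--scatter estimators of \citet{maronna1976} have scores of the form $\psi_0(\Sigma^{-1/2}(x-\mu))$. Their range does not depend on $\theta=(\mu,\Sigma)$, but it is typically not convex. Part (ii) applies as soon as $\psi_0$ is bounded, continuous and has mean zero under the standard normal law. Indeed, if $0$ were not in the relative interior of $\conv A$, some $\ip u{\psi_0}$ would be nonnegative and not identically zero, and would have positive mean. So the threshold breakdown point of these estimators is $m_T/n+O(1/n)$, uniformly over samples and nonempty target sets.

\section{Asymptotic Theory and Bootstrap Inference}\label{sec:asym}
We return to the location estimator \eqref{eq:M}, computed from i.i.d.\ observations $X_1,\dots,X_n$ with law $F$ on $\RR^d$.

\subsection{Assumptions}
\begin{enumerate}[({A}1)]
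\item The loss is convex, radial and differentiable, $\psi=\nabla\rho$ is Lipschitz, and $B=\sup\|\psi\|\in(0,\infty)$.
\item The law $F$ has a Lebesgue density and connected support.
\item There is $\theta_0$ such that $\EE\psi(X-\theta_0)=0$ and $J=\EE\nabla\psi(X-\theta_0)$ is nonsingular.
\end{enumerate}
Fix $\eta>0$ and write $\theta_v=\theta_0+\eta v$. The population version of $\ell_\eta/n$ is
\[
\varepsilon_\eta=\min_{\|v\|=1}\max_{\|u\|\le1/B}M(\theta_v,u),
\]
where
\[
M(\theta,u)=\EE g_{\theta,u}(X),\qquad g_{\theta,u}(x)=\min\{-\ip u{\psi(x-\theta)},\,1-B\|u\|\}.
\]
Let $V^*$ be the set of minimizing directions $v$. Lemma~\ref{lem:reg} shows that the maximizer $u_v$ is unique and that $\dot M_v=\nabla_\theta M(\theta_v,u_v)$ exists. Set
\[
\phi_v(x)=g_{\theta_v,u_v}(x)+\dot M_v^\top J^{-1}\psi(x-\theta_0),\qquad\lambda_v=\ip{\dot M_v}{v}.
\]

\subsection{Limit Laws and Multiplier Bootstrap}
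Let $\GG$ be the $F$-Brownian bridge. Following \citet{jin2001} and \citet{ke2026}, take i.i.d.\ nonnegative weights $W_i$ with mean and variance one, independent of the data. Let $\tilde\varepsilon_\eta$ be the value of $\ell_\eta/n$ when the $i$th terms of \eqref{eq:M} and \eqref{eq:ell} are multiplied by $W_i/\bar W$, where $\bar W$ is the average weight.

\begin{theorem}\label{thm:asym}
Assume (A1)--(A3).
\begin{enumerate}[(i)]
\item $\sqrt n(\BP_\eta-\varepsilon_\eta)\rightsquigarrow\min_{v\in V^*}\GG\phi_v$.
\item If $\lambda_v>0$ on $V^*$ and $m=n\varepsilon_\eta+O(1)$, then $\sqrt n(\eta_{m/n}-\eta)\rightsquigarrow\max_{v\in V^*}(-\GG\phi_v/\lambda_v)$.
\item If $V^*=\{v\}$, the limit in (i) is $\mathcal N(0,\operatorname{Var}\phi_v(X))$. In this case the conditional law of $\sqrt n(\tilde\varepsilon_\eta-\BP_\eta)$ given the data converges weakly to the same limit, in probability.
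\end{enumerate}
\end{theorem}

For $d=1$, the variables $\GG\phi_{\pm1}$ are the normal limits that \citet{ke2026} obtain for the two one-sided breakdown points. If $F$ is spherically symmetric about $\theta_0$, all directions are equally vulnerable, and the limit in (i) is the minimum of a Gaussian field over the whole sphere.

\section{Concluding Remarks}\label{sec:concl}
The order statistic description of the threshold breakdown point survives in every dimension. For radial losses it loses one observation, and this loss is unavoidable. Some questions remain. We have not optimized the constant $q$ in Theorem~\ref{thm:general}. For a nonconvex loss, that theorem concerns the least favorable root, which may be more fragile than the global minimizer. Finally, when $V^*$ has several elements, the ordinary bootstrap should not be expected to work \citep{fang2019}, and inference would require an estimate of $V^*$.

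\appendix
\section{Proofs of Main Results}
Call a number \emph{fractional} if it lies in $(0,1)$. We often use the fact that a vertex of the intersection of $[0,1]^n$ with the solution set of $j$ linear equations has at most $j$ fractional coordinates. Two auxiliary lemmas are proved in Appendix~\ref{sec:aux}.

\subsection{Proof for Location Estimation: Theorem~\ref{thm:main}}
Let $K\subset\RR^d$ be closed and convex with support function $h$. Let $\Psi_1,\dots,\Psi_n\subset K$ be nonempty compact convex sets with support functions $s_i$. Put $\cW_t=\{w\in[0,1]^n:\sum_iw_i=t\}$ and
\[
C_t=\Bigl\{\sum_{i=1}^n(1-w_i)a_i+tb:\ w\in\cW_t,\ a_i\in\Psi_i,\ b\in K\Bigr\}.
\]
For $m\in[n]$, let $Z_m\subset C_m$ be the part obtained from $w\in\{0,1\}^n$. Since $K$ is convex and contains each $\Psi_i$, the set $Z_m$ consists of the sums $\sum_ia_i$ in which at most $m$ terms have been replaced by arbitrary elements of $K$. We write $C_t(\theta)$ and $Z_m(\theta)$ when $\Psi_i=\Psi(x_i,\theta)$. Then $\theta$ is a root for some sample in $B_{\mathsf H}(x^{(n)},m)$ exactly when $0\in Z_m(\theta)$.

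\begin{lemma}\label{lem:support}
Let $t\in(0,n]$, or let $t=0$ with $K$ bounded. Then $0\in C_t$ if and only if
\begin{equation}\label{eq:support}
\max_{w\in\cW_t}\sum_i(1-w_i)s_i(u)+t\,h(u)\ge0\quad\text{for all }u.
\end{equation}
In particular, $0\in C_m(\theta)$ if and only if $H_m(\theta,\cdot)\ge0$.
\end{lemma}
\begin{proof}
The set $\{(w,y_1,\dots,y_n):w\in\cW_t,\ y_i\in(1-w_i)\Psi_i\}$ is compact and convex. Thus $C_t$ is the sum of a compact convex set and $tK$, so it is closed and convex. Its support function is the left side of \eqref{eq:support}. For $t=m$, the maximum puts weight one on the $m$ smallest $s_i(u)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:round}
For $m\in[n]$, we have $C_m\subset Z_{\min\{m+\gamma,n\}}$ with $\gamma=d-1$. If $K$ is $\kappa$-round, the same holds with $\gamma=\lceil\kappa\rceil$.
\end{lemma}
\begin{proof}
Let $z=\sum_i(1-w_i)a_i+mb=\sum_ia_i+\sum_iw_i(b-a_i)$ with $w\in\cW_m$.

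\emph{General $K$.} Minimize $\sum_ip_i$ over the polytope of $p\in[0,1]^n$ with $\sum_i(p_i-w_i)(b-a_i)=0$. An optimal vertex has $\sum_ip_i\le m$ and at most $d$ fractional coordinates. If it has none, its support has size at most $m$. Otherwise at most $m-1$ coordinates equal one, and the support has size at most $m+d-1$. In $z=\sum_i\{(1-p_i)a_i+p_ib\}$ every term lies in $K$, and it equals $a_i$ off the support. This proves the first claim.

\emph{Round $K$.} After a linear change of coordinates, $Q=I$. Let $k=\min\{m+\gamma,n\}$. For $p\in\cW_k$ define
\[
b(p)=\frac mk\,b+\sum_i\frac{p_i-w_i}{k}\,a_i,\qquad\text{so that}\qquad z=\sum_i(1-p_i)a_i+k\,b(p).
\]
We need $\xi\in\cW_k\cap\{0,1\}^n$ with $f(b(\xi))\le0$. If $p\ge w$ coordinatewise, $b(p)$ is a convex combination of points of $K$. This settles the case where $w$ has at most $k$ nonzero coordinates.

In the remaining case $k=m+\gamma$, and by continuity there is $t>0$ such that $p_i=\min\{1,tw_i\}$ sums to $k$. Necessarily $t\ge k/m$, so $p\ge w$. On the set $U$ of fractional coordinates of $p$,
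\[
p_i-w_i=p_i(1-1/t)\ge\gamma p_i/k.
\]
Write $\bar b=b(p)$ and $V=\sum_{i\in U}p_i\|a_i-\bar b\|^2$. Average the inequality
\[
f(y)\ge f(\bar b)+\ip{\nabla f(\bar b)}{y-\bar b}+\tfrac12\|y-\bar b\|^2
\]
over $y\in\{b,a_1,\dots,a_n\}$, using the convex weights that define $\bar b$. The linear term vanishes. Keeping only the squares indexed by $U$ gives
\begin{equation}\label{eq:inside}
0\ge f(\bar b)+\frac{\gamma V}{2k^2}.
\end{equation}
The sum $\sum_{i\in U}p_i$ is an integer. Apply Lemma~\ref{lem:sampling} to the coordinates in $U$, with $c=\bar b$, and set $\xi_i=p_i$ elsewhere. This gives a random $\xi\in\cW_k\cap\{0,1\}^n$ with $\EE b(\xi)=\bar b$ and $\EE\|b(\xi)-\bar b\|^2\le V/k^2$. Since $\nabla^2f\preceq\kappa I$,
\[
\EE f(b(\xi))\le f(\bar b)+\frac{\kappa V}{2k^2}\le0
\]
by \eqref{eq:inside}. Some realization of $\xi$ therefore has $f(b(\xi))\le0$.
\end{proof}

For convex location losses it suffices to examine the sphere $S=\{\theta:\|\theta-\hat\theta\|=\eta\}$.

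\begin{lemma}\label{lem:sphere}
If $0\in C_m(\theta')$ for some $\theta'$ with $\|\theta'-\hat\theta\|\ge\eta$, then $0\in C_m(\theta)$ for some $\theta\in S$. The same statement holds for $Z_m$.
\end{lemma}
\begin{proof}
Let $w$ and $b$ come from a representation of $0$ at $\theta'$. For $t\in[0,1]$ consider the convex function
\[
L_t(\theta)=\sum_i(1-tw_i)\rho(x_i-\theta)-tm\ip b\theta .
\]
Then $\hat\theta$ minimizes $L_0$ and $\theta'$ minimizes $L_1$. If $\theta$ minimizes $L_t$, there are $a_i\in\partial\rho(x_i-\theta)$ with
\[
0=\sum_i(1-w_i)a_i+m\Bigl\{tb+(1-t)\sum_i\frac{w_i}{m}a_i\Bigr\}.
\]
The vector in braces lies in $K$, so the same $w$ represents $0$ at $\theta$. Both claims follow if some $L_t$ has a minimizer on $S$.

Suppose not. Let $D$ be the closed ball bounded by $S$, and let $E$ be the set of $t$ for which $L_t$ has a global minimizer in $D$. This set contains $0$ and is closed by compactness. Local minima of convex functions are global, so our supposition gives $E=\{t:\min_DL_t<\min_SL_t\}$, which is open in $[0,1]$. Hence $1\in E$. The segment from a minimizer of $L_1$ in $D$ to $\theta'$ consists of minimizers and meets $S$, a contradiction.
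\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sens}]
By Lemmas~\ref{lem:support} and~\ref{lem:round}, for each $\theta$,
\begin{equation}\label{eq:chain}
0\in Z_m(\theta)\ \Longrightarrow\ H_m(\theta,\cdot)\ge0\ \Longrightarrow\ 0\in Z_{\min\{m+\gamma,n\}}(\theta).
\end{equation}
This gives the corollary and, with Lemma~\ref{lem:sphere}, the bounds in the theorem. For a radial loss, $K$ is either a closed ball, which is $1$-round, or all of $\RR^d$. In the latter case $n\BP_\eta=m_\eta=1$.
\end{proof}

\begin{remark}\label{rem:finite}
For a radial loss, the range of $\partial\rho$ is either closed or an open ball. In the second case $f(a_i)<0$ for all $i$. If $m<n$, the convex combinations in the proof for round $K$ put positive weight on some $a_i$. The inequalities are then strict, so $f(b(\xi))<0$ and $b(\xi)$ is the score of a finite point. If $m=n$, move all observations to $\theta$. Thus $n\BP_\eta\in\{m_\eta,m_\eta+1\}$ also when only finite replacements are allowed.
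\end{remark}

\subsection{Proofs for Radial Losses}
\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Put $\beta_i=h(u)-s_i(u)\ge0$. By linear programming duality, for $t\in[0,n]$,
\[
\max_{w\in\cW_t}\sum_iw_i\beta_i=\inf_{\lambda>0}\Bigl\{t\lambda+\sum_i(\beta_i-\lambda)_+\Bigr\}.
\]
So \eqref{eq:support} says that $t\lambda+\sum_i\max\{s_i(u),h(u)-\lambda\}\ge0$ for all $u$ and all $\lambda>0$. By homogeneity we may take $\lambda=1$. Here $h(u)=B\|u\|$, and the inequality is automatic when $B\|u\|>1$. Therefore
\[
0\in C_t(\theta)\iff t\ge\ell(\theta).
\]
Each $s_i(\cdot,u)$ is upper semicontinuous, so $\ell$ is lower semicontinuous and the minimum in \eqref{eq:ell} is attained. The formula for $m_\eta$ follows.

For the second claim, rescale so that $B=1$, and assume $k\le n$, the other case being trivial. Let $t=\ell_\eta<k$. At a minimizing $\theta\in S$ there are $a_i\in\Psi(x_i,\theta)$ and $w\in\cW_t$ with $\|\sum_i(1-w_i)a_i\|\le t$. Setting $1-p_i=(1-w_i)(n-k)/(n-t)$ gives $p\in\cW_k$ with $\|\sum_i(1-p_i)a_i\|\le t$. Pass to a vertex of the polytope of points of $\cW_k$ that have the same value of $\sum_ip_ia_i$. We may then assume that the set $U$ of fractional coordinates has at most $d+1$ elements.

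Apply Lemma~\ref{lem:sampling} with $c=0$ to $(p_i)_{i\in U}$ or to $(1-p_i)_{i\in U}$, whichever has the smaller sum. That sum is at most $\min\{k,(d+1)/2\}$. We obtain a random $\xi\in\cW_k\cap\{0,1\}^n$ with mean $p$ and
\[
\EE\Bigl\|\sum_i(1-\xi_i)a_i\Bigr\|^2\le t^2+\min\{k,(d+1)/2\}\le k^2.
\]
Hence $0\in Z_k(\theta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The sum in \eqref{eq:ell} is $n\eta$-Lipschitz in $v$ and $n$-Lipschitz in $u$. Evaluating it on grids of mesh a small multiple of $1/\{n(1+\eta)\}$ gives a number $\tilde\ell$ with $\tilde\ell\le\ell_\eta\le\tilde\ell+1/4$. These grids have polynomial size for fixed $d$. Let $m=\max\{1,\lceil\tilde\ell\rceil\}\le m_\eta$. Then $k=m+1$ satisfies $k^2-k\ge(m+1/4)^2\ge\ell_\eta^2$, and Proposition~\ref{prop:radial} applies.
\end{proof}

\subsection{Proof of Optimality: Theorem~\ref{thm:sharp}}
\begin{proof}[Proof of (i)]
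Let $n=d^2$, $\tau=(d-1/d)/n$ and $\rho(z)=\sum_jz_j(\tau-\II\{z_j<0\})$. The estimator is the coordinatewise $d$th order statistic, and $K=[\tau-1,\tau]^d$. Write $\mathbf 1$ for the vector of ones and $e_j$ for the coordinate vectors. For each $j\in[d]$, the sample contains a group of $d$ copies of $\mathbf 1-e_j$. Then $\hat\theta=0$. Take $\eta=\sqrt d$.

After fewer than $d$ replacements, every coordinate of the estimate lies in $[0,1]$. Some group $j$ is untouched, and coordinate $j$ is then still $0$. Replacing one member of each group by $\mathbf 1$ moves the estimate to $\mathbf 1$. So $n\BP_\eta=d$.

At $\theta=\mathbf 1$, choose the scores $a_i=\tau\mathbf 1-e_j$ in group $j$, together with $b=\tau\mathbf 1$ and $w_i=1/n$. Then $\sum_ia_i=-\mathbf 1/d$ and $\sum_iw_i(b-a_i)=\mathbf 1/d$. Thus $0\in C_1(\mathbf 1)$ and $m_\eta=1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider integers $t_1,\dots,t_{2r}$, not all zero, with sum zero and $r\ge4$. It is NP-hard to decide whether $r$ of them sum to zero. To see this, take an instance of \textsc{Partition} \citep{garey1979} with at most $r$ numbers and pad it with zeros to length $2r$. Then multiply each number by $2r$ and subtract the original total from each.

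\emph{Step 1: the sample.} Set $m=4r$, $n=1938r$ and
\[
\sigma=\frac1{4\max_i|t_i|},\quad g=\frac{\sigma^2}{4n^2},\quad\lambda=\frac g{4n},\quad\eta=\frac12-\lambda,\quad D=\frac n\lambda .
\]
The sample lies in the plane of the first two coordinates and has five groups:
\begin{center}
\begin{tabular}{lll}
$I_1$: & $3r$ points & at $(-1,0)$,\\
$I_2$: & $2r$ points & at $(0,\sigma t_i)$, $i=1,\dots,2r$,\\
$I_3$: & $13r$ points & at $(3/13,0)$,\\
$I_4$: & $420r$ points & at $(2,0)$,\\
$I_5$: & $1500r$ points & split equally between $D(-7/25,\pm24/25)$.
\end{tabular}
\end{center}
Its description has polynomial length. The scores at $0$ sum to zero, and the objective is strictly convex near $0$. So $\hat\theta=0$ is the unique minimizer.

For $\|\theta\|\le1/2$, put $a_i(\theta)=\psi(x_i-\theta)$ for $i\notin I_5$ and $a_i(\theta)=\psi(x_i)$ for $i\in I_5$. Define
\[
G(\theta,w)=\sum_i(1-w_i)a_i(\theta),\qquad G^*(\theta,w)=\sum_i(1-w_i)\psi(x_i-\theta).
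\]
Weights $w\in\cW_k$ represent $0$ at $\theta$ exactly when $\|G^*(\theta,w)\|\le k$. On $I_5$ we have $\|\psi(x_i-\theta)-\psi(x_i)\|\le2\|\theta\|/D\le1/D$, so $\|G-G^*\|\le\lambda$. Also, $G$ is $n$-Lipschitz in $\theta$. Hence, for every unit vector $v$,
\begin{equation}\label{eq:perturb}
\|G^*(\eta v,w)-G(v/2,w)\|\le(n+1)\lambda<g.
\end{equation}

\emph{Step 2: the sphere of radius $1/2$.} We prove two claims for $\|\theta\|=1/2$:
\begin{align}
&\|G(\theta,w)\|\ge m&&\text{for all }w\in\cW_{m-1};\label{eq:claim1}\\
&\|G(\theta,w)\|\ge m+g&&\text{for all }w\in\cW_m\cap\{0,1\}^n,\text{ on a no-instance}.\label{eq:claim2}
\end{align}
Write $\theta=(\alpha,y)$ with $y\in\RR^{d-1}$. On $I_2\cup I_3$ we have $a_i(\theta)=x_i-\theta$. The points of $I_4$ are at distance $R\in[3/2,5/2]$ from $\theta$. Their scores have first coordinate $c=(2-\alpha)/R$, and
\[
1-c=\frac{\|y\|^2}{R(R+2-\alpha)}\ge0.08\,\|y\|^2.
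\]

If $\|y\|\ge1/10$, each group contributes a nonpositive multiple of $y$ to the last $d-1$ coordinates of $G(\theta,0)$. The group $I_4$ alone gives $\|G(\theta,0)\|\ge420r/25\ge2m+1$.

If $\|y\|<1/10$, then $|\alpha|>0.48$. Suppose first that $\alpha<0$. Then $a_i(\theta)=x_i-\theta$ also on $I_1$, and $1-c\le1/1200$. The first coordinate of $G(\theta,0)$ is
\[
18r|\alpha|-420r(1-c)\ge8.29\,r\ge2m+1.
\]
In both of these cases, removing total weight at most $m$ leaves norm at least $m+1$, and both claims follow.

Now let $\|y\|<1/10$ and $\alpha>0.48$. The first coordinates of the $a_i(\theta)$ are below $-0.98$ on $I_1$, equal to $-\alpha$ on $I_2$, and at least $-\alpha+1/5$ elsewhere. Call $w$ \emph{special} if it is the indicator of $I_1$ together with $r$ elements of $I_2$. Special vectors maximize the first coordinate of $G(\theta,w)$ over $\cW_m$. The maximum is
\begin{equation}\label{eq:first}
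3r-14r\alpha-420r(1-c)=-m+14r(\tfrac12-\alpha)-420r(1-c)\le-m-\|y\|^2,
\end{equation}
because $\frac12-\alpha=\|y\|^2/(\frac12+\alpha)\le2\|y\|^2$. The maximum over $\cW_{m-1}$ is smaller by $\alpha$, which proves \eqref{eq:claim1}.

For an indicator in $\cW_m$ that is not special, one exchange raises the first coordinate by at least $1/5$. Its first coordinate is therefore at most $-m-1/5\le-m-g$. For a special $w$, the second coordinate of $G(\theta,w)$ is within $n\|y\|$ of $\sigma\sum_{i\in I_2}(1-w_i)t_i$. On a no-instance this number has modulus at least $\sigma$. If $\|y\|\ge\sigma/(2n)$, then \eqref{eq:first} gives $\|G\|\ge m+g$. Otherwise $\|G\|\ge(m^2+\sigma^2/4)^{1/2}\ge m+g$. This proves \eqref{eq:claim2}.

\emph{Step 3: conclusion.} By \eqref{eq:perturb} and \eqref{eq:claim1}, $0\notin C_{m-1}(\theta)$ for $\theta\in S$. Since $H_k$ is nondecreasing in $k$, we get $m_\eta\ge m$.

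Take $\theta=\eta e_1$. Let $w$ equal one on $I_1$, vanish outside $I_1\cup I_2$, and satisfy $\sum_{I_2}w_i=r$ and $\sum_{I_2}w_it_i=0$. Then $G(\theta,w)=(-m+14r\lambda)e_1$, so $\|G^*(\theta,w)\|<m$. The choice $w_i=1/2$ on $I_2$ is always available, so $m_\eta=m$. On a yes-instance an indicator is available, so $n\BP_\eta=m$.

On a no-instance, \eqref{eq:perturb} and \eqref{eq:claim2} show that $0\notin Z_m(\theta)$ for $\theta\in S$. Lemma~\ref{lem:sphere} and Theorem~\ref{thm:main} then give $n\BP_\eta=m+1$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take a simple graph with $p$ vertices and $d$ edges. Computing the size $\mu$ of its maximum cut is NP-hard \citep{garey1979}. Let $z_1,\dots,z_p\in\{0,\pm1\}^d$ be the rows of an oriented incidence matrix. They sum to zero, and $\|\sum_{j\in A}z_j\|^2$ is the size of the cut defined by $A$. The sample has $N$ copies of each $z_j/(2p)$ and $5pN$ zeros, so $n=6pN$ and $\hat\theta=0$.

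For $\|\theta\|=1/2$ all scores equal $x_i-\theta$. If a set $R$ of $m$ observations is removed, the remaining scores sum to $-x_R-(n-m)\theta$, where $x_R=\sum_{i\in R}x_i$ has norm at most $\min\{m,pN\}/2$. This sum has norm at most $m$ for some $\theta$ on the sphere exactly when $3m\ge n-2\|x_R\|$. The inequality forces $m\ge pN$ and holds for $m=2pN$. In this range any collection of the copies can be padded with zeros to size $m$, so convexity gives $\max_R\|x_R\|=N\sqrt\mu/(2p)$. By Lemma~\ref{lem:sphere},
\[
n\BP_{1/2}=\bigl\lceil(n-N\sqrt\mu/p)/3\bigr\rceil .
\]
Distinct integers $\mu\le p^2$ give values at least $N/(6p^2)-1$ apart. This exceeds $2n^{1-\delta}$ when $N$ is a sufficiently large power of $p$, with exponent depending only on $\delta$.
\end{proof}

\subsection{Proof for General Estimating Equations: Theorem~\ref{thm:general}}
\begin{proof}
For each $\theta$, let $K$ be the closed convex hull of $A_\theta$. If $\theta$ is a root after $m$ replacements, then $0\in Z_m(\theta)$. The converse holds when $A_\theta=K$. So the lower bound and (i) follow from \eqref{eq:chain}.

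For (ii), work in the linear span of $A$, so that $0$ is interior to $K$. Put $B=\sup_{a\in A}\|a\|$. By Lemma~\ref{lem:paths} there is $q\ge1$ such that, for all $q'\ge q$, every vector of norm at most $2(d+1)B$ is a sum of $q'$ elements of $A$. Let $m=m_T$, and choose $\theta\in T$ with $0=\sum_i(1-w_i)a_i+mb$, where $a_i=\psi(x_i,\theta)$, $w\in\cW_m$ and $b\in K$. If $m+q>n$, replace the whole sample and use $q'=n$.

Otherwise let $\lambda=(n-m-q)/(n-m)\in[0,1)$ and $1-p_i=\lambda(1-w_i)$. Then $p\in\cW_{m+q}$ and
\[
0=\sum_i(1-p_i)a_i+m\lambda b .
\]
As in the proof of Proposition~\ref{prop:radial}, we may assume that $p$ has at most $d+1$ fractional coordinates. Round them to $0$ or $1$, preserving their total. This changes the sum by at most $(d+1)B$.

The point $\lambda b$ is interior to $K$, so it lies in $\conv A$. By Carath\'eodory's theorem, $m\lambda b$ is a combination of $d+1$ elements of $A$ with nonnegative coefficients of total $m$. Round each coefficient up or down to an integer, preserving the total. This adds an error of at most $(d+1)B$.

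We now have $n-m-q$ original scores and $m$ elements of $A$ whose sum has norm at most $2(d+1)B$. A further $q$ elements of $A$ cancel it.
\end{proof}

\subsection{Proof of the Limit Laws and Bootstrap Validity}
\begin{lemma}\label{lem:reg}
Under (A1)--(A3), $\nabla_\theta M$ exists and is jointly continuous. For each $\theta\ne\theta_0$, the function $M(\theta,\cdot)$ has a unique maximizer over $\RR^d$, and its norm is at most $1/B$.
\end{lemma}
\begin{proof}
Let $f_F$ be the density of $F$. The functions $g_{0,u}$ are Lipschitz, uniformly for bounded $u$. By Rademacher's theorem and dominated convergence,
\[
\nabla_\theta M(\theta,u)=-\int\nabla g_{0,u}(x-\theta)f_F(x)\,dx.
\]
If $f_F$ is replaced by a smooth compactly supported function, integration by parts shows that this integral is jointly continuous. Approximating $f_F$ in $L^1$ gives convergence that is uniform for bounded $u$, which proves the first claim.

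The function $\EE[\rho(X-\theta)-\rho(X)]$ is convex, with positive definite Hessian $J$ at its critical point $\theta_0$. So $\EE\psi(X-\theta)\ne0$ for $\theta\ne\theta_0$. For $\|u\|\le1/(2B)$ we have $M(\theta,u)=-\ip u{\EE\psi(X-\theta)}$, and for $\|u\|>1/B$ we have $M(\theta,u)<0$. Hence the maximum is positive and is attained only where $0<\|u\|\le1/B$.

Write $g_{\theta,u}=\min\{\beta_u,1\}-B\|u\|$, where $\beta_u(x)=B\|u\|-\ip u{\psi(x-\theta)}$. Every maximizer $u$ satisfies $\PP(\beta_u(X)\ge1)>0$. Otherwise $t\mapsto M(\theta,tu)$ would have derivative $M(\theta,u)>0$ at $t=1$.

Suppose that $u\ne u'$ are maximizers. Since $g_{\theta,u}$ is concave in $u$, their midpoint $\bar u$ is a maximizer and $2g_{\theta,\bar u}=g_{\theta,u}+g_{\theta,u'}$ almost surely. On the event $\{\beta_{\bar u}\ge1\}$ this equality forces $2\|\bar u\|=\|u\|+\|u'\|$. So, after exchanging names if needed, $u'=tu$ with $t>1$. The same equality now forces $\PP(1/t<\beta_u(X)<1)=0$. Thus the continuous function $\beta_u$ avoids $(1/t,1)$ on the support of $F$. By connectedness, $\beta_u\ge1$ on the whole support. But then $M(\theta,u')=1-tB\|u\|<M(\theta,u)$, a contradiction.
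\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
\emph{Step 1: a directional derivative.} Let $\mathcal D=\{(\theta,u):\|\theta-\theta_0\|\le\eta+1,\ \|u\|\le1/B\}$. For $N\in C(\mathcal D)$ and $(\theta,\eta')$ near $(\theta_0,\eta)$, put
\[
\Gamma(N,\theta,\eta')=\min_{\|v\|=1}\max_{\|u\|\le1/B}N(\theta+\eta'v,u).
\]
Let $\tau_k\downarrow0$ and $(Y_k,\zeta_k,z_k)\to(Y,\zeta,z)$ in $C(\mathcal D)\times\RR^d\times\RR$. Write $\Gamma_k=\Gamma(M+\tau_kY_k,\theta_0+\tau_k\zeta_k,\eta+\tau_kz_k)$. By Lemma~\ref{lem:reg} and the mean value theorem,
\[
\Gamma_k=\min_v\max_u\{M(\theta_v,u)+\tau_k\Delta_k(v,u)\},
\]
where $\Delta_k$ converges uniformly to the continuous function
\[
\Delta(v,u)=Y(\theta_v,u)+\ip{\nabla_\theta M(\theta_v,u)}{\zeta+zv}.
\]
Fix $v\in V^*$ and let $u_k$ attain the inner maximum. Then $u_k\to u_v$ by uniqueness and compactness, and $\Gamma_k\le\varepsilon_\eta+\tau_k\Delta_k(v,u_k)$. Next let $v_k$ attain the outer minimum. All its limit points lie in $V^*$, and $\Gamma_k\ge\varepsilon_\eta+\tau_k\Delta_k(v_k,u_{v_k})$. Uniqueness also makes $v\mapsto u_v$ continuous. We conclude that
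\[
(\Gamma_k-\varepsilon_\eta)/\tau_k\longrightarrow\Gamma'(Y,\zeta,z):=\min_{v\in V^*}\Delta(v,u_v).
\]
That is, $\Gamma$ is Hadamard directionally differentiable at $(M,\theta_0,\eta)$.

\emph{Step 2: the breakdown point.} Let $\PP_n$ be the empirical measure, $\GG_n=\sqrt n(\PP_n-F)$ and $M_n(\theta,u)=\PP_ng_{\theta,u}$. The functions $g_{\theta,u}$ are bounded and Lipschitz in $(\theta,u)\in\mathcal D$, uniformly in $x$, so they form a Donsker class \citep[Example 19.7]{vdv1998}. The estimator $\hat\theta$ is consistent by convexity. As $\psi$ is Lipschitz and $J$ is nonsingular, Theorem 5.21 of \citet{vdv1998} gives
\[
\sqrt n(\hat\theta-\theta_0)=J^{-1}\GG_n\psi(\cdot-\theta_0)+o_p(1).
\]
We use the directional delta method \citep{shapiro1991}, as stated in \citet[Theorem 2.1]{fang2019}: if $\sqrt n(T_n-T_0)$ has a tight weak limit and $\Gamma$ has Hadamard directional derivative $\Gamma'$ at $T_0$, then $\sqrt n\{\Gamma(T_n)-\Gamma(T_0)\}=\Gamma'(\sqrt n(T_n-T_0))+o_p(1)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:radial}, $|\BP_{\eta'}-\Gamma(M_n,\hat\theta,\eta')|\le2/n$. Hence, for each fixed $z$,
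\begin{equation}\label{eq:expansion}
\sqrt n\bigl(\BP_{\eta+z/\sqrt n}-\varepsilon_\eta\bigr)=\min_{v\in V^*}\{\GG_n\phi_v+z\lambda_v\}+o_p(1).
\end{equation}
Taking $z=0$ proves (i).

\emph{Step 3: the sensitivity.} Put $L_n=\sqrt n(\eta_{m/n}-\eta)$ and $L=\max_{v\in V^*}(-\GG\phi_v/\lambda_v)$. The definitions give
\[
\{L_n>z\}\subset\{\BP_{\eta+z/\sqrt n}\le m/n\}\subset\{L_n\ge z\}.
\]
The weak limit of \eqref{eq:expansion} is negative exactly when $L>z$, and nonpositive exactly when $L\ge z$. By the portmanteau theorem, $\limsup\PP(L_n>z)\le\PP(L\ge z)$ and $\liminf\PP(L_n\ge z)\ge\PP(L>z)$ for every $z$. This proves (ii).

\emph{Step 4: the bootstrap.} Let $\tilde\PP_n$ be the weighted empirical measure. The Donsker and linearization results in Step 2 apply to the i.i.d.\ pairs $(X_i,W_i)$, since $\EE W_1^2<\infty$. If $V^*=\{v\}$, the same argument gives $\sqrt n(\tilde\varepsilon_\eta-\varepsilon_\eta)=\sqrt n(\tilde\PP_n-F)\phi_v+o_p(1)$ under the joint law. Subtracting \eqref{eq:expansion} with $z=0$,
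\[
\sqrt n(\tilde\varepsilon_\eta-\BP_\eta)=\frac1{\bar W\sqrt n}\sum_{i=1}^n(W_i-1)\{\phi_v(X_i)-\PP_n\phi_v\}+o_p(1).
\]
By Markov's inequality the remainder is also negligible conditionally on the data, in probability. As $\phi_v$ is bounded, the Lindeberg theorem applied given the data proves (iii).
\end{proof}

\subsection{Technical Auxiliary Results}\label{sec:aux}
The first lemma is a variance bound for determinantal sampling designs \citep{loonis2019}. We include its short proof.

\begin{lemma}\label{lem:sampling}
Let $p\in[0,1]^N$ have integer sum $k$. There is a random $\xi\in\{0,1\}^N$ with $\sum_i\xi_i=k$ and $\EE\xi=p$ such that, for all $a_1,\dots,a_N,c\in\RR^d$,
\[
\EE\Bigl\|\sum_i(\xi_i-p_i)a_i\Bigr\|^2\le\sum_ip_i\|a_i-c\|^2 .
\]
\end{lemma}
\begin{proof}
The vector $p$ is majorized by the vector with $k$ ones and $N-k$ zeros. By the Schur--Horn theorem \citep{horn1954}, it is the diagonal of a real orthogonal projection matrix $\Pi$ of rank $k$. Such a matrix defines a random $k$-element set $R\subset[N]$ with $\PP(I\subset R)=\det(\Pi_{ij})_{i,j\in I}$ for all $I$ \citep{lyons2003}. Its indicator $\xi$ has mean $p$ and $\operatorname{Cov}(\xi_i,\xi_j)=p_i\II\{i=j\}-\Pi_{ij}^2$. Since $\sum_i(\xi_i-p_i)=0$, the left side of the claim equals
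\[
\sum_ip_i\|a_i-c\|^2-\sum_{i,j}\Pi_{ij}^2\ip{a_i-c}{a_j-c}.
\]
The matrix $(\Pi_{ij}^2)$ is positive semidefinite by the Schur product theorem, so the last sum is nonnegative.
\end{proof}

The second lemma is a variant of the existence results for averaging sets \citep{seymour1984,kane2015}.

\begin{lemma}\label{lem:paths}
Let $A\subset\RR^d$ be bounded and path-connected, with $0$ interior to $\conv A$, and let $r>0$. For all sufficiently large $q$, every $z$ with $\|z\|\le r$ is a sum of $q$ elements of $A$, with repetitions allowed.
\end{lemma}
\begin{proof}
Let $B=\sup_{a\in A}\|a\|$. Choose $c_0,\dots,c_N\in A$ whose convex hull has $0$ in its interior, and $\pi_j>0$ with $\sum_j\pi_j=1$ and $\sum_j\pi_jc_j=0$. Choose linear forms $\Lambda_j$ with $\sum_{j\ge1}\Lambda_j(y)(c_j-c_0)=y$ for all $y$, and paths $\omega_j:[0,1]\to A$ from $c_0$ to $c_j$.

Let $D$ be the closed ball of radius $r+2NB$ about $0$, and put $t_j=q\pi_j+\Lambda_j(y)$ for $j\ge1$ and $y\in D$. For large $q$ we have $t_j\ge0$ and $\sum_{j\ge1}(t_j+1)\le q$ throughout $D$. Therefore
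\[
\Phi(y)=qc_0+\sum_{j\ge1}\bigl\{\lfloor t_j\rfloor(c_j-c_0)+\omega_j(t_j-\lfloor t_j\rfloor)-c_0\bigr\}
\]
is a sum of $q$ elements of $A$. Each term in braces is continuous in $t_j$, including at the integers, and lies within $2B$ of $t_j(c_j-c_0)$. Since $qc_0+\sum_{j\ge1}t_j(c_j-c_0)=y$, we get $\|\Phi(y)-y\|\le2NB$. The continuous map $y\mapsto z+y-\Phi(y)$ thus sends $D$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(y)=z$.
\end{proof}

\end{document}
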